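\documentclass[structabstract]{aa}
\usepackage{amsmath}
\usepackage{txfonts}
\usepackage{bm}

\begin{document}

\title{No space-time foam signature in the highest-energy photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract
{In a widely used description of space-time foam, a length $l$ fluctuates by $a_0l_P^\alpha l^{1-\alpha}$, where $l_P$ is the Planck length. For $a_0=1$, quasar images gave $\alpha\gtrsim0.68$, and TeV photons have since given $\alpha\gtrsim0.72$--$0.74$. These limits sum the phase along straight rays, on which the fluctuations almost cancel when $\alpha>1/2$.}
{We examine whether the cancellation survives diffraction and derive new limits on $\alpha$ and $a_0$.}
{We represent the foam by a random refractive index that reproduces the fluctuation law, including the cancellation. We calculate its optical depth analytically and compare it with published observations of Cygnus~X-3, GRB~221009A and GRB~080319B.}
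{The cancellation stops after one diffraction length, so the optical depth grows linearly with distance. For a static foam that corrugates the wavefront on the scales required by the TeV imaging test, we find $\alpha>0.91$, whatever the shape of its transverse spectrum. For a Gaussian transverse correlation of length $\xi$, we find $\alpha>0.999$ throughout $3\times10^{-28}\,\mathrm{m}\le\xi\le10^{-15}\,\mathrm{m}$, with multiple scattering included. The holographic model, $\alpha=2/3$, is excluded from $\xi=50\,l_P$ to $70$~nm, and the limit on its amplitude reaches $a_0<8\times10^{-12}$.}
{}

\titlerunning{No foam signature in the highest-energy photons}
\maketitle

\section{Introduction}

Most approaches to quantum gravity (QG) predict that distances are not sharply defined. The natural size of the effect is the Planck length, $l_P=1.616\times10^{-35}$~m, which is far too small to measure directly. Light from a remote source, however, crosses so much space that the fluctuations may add up to something observable. In the absence of a complete theory, the rms fluctuation of a path of length $l\gg l_P$ is usually written
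\begin{equation}
\delta l=a_0\,l_P^{\alpha}\,l^{1-\alpha},\qquad a_0\sim1 .
\label{law}
\end{equation}

Three scenarios have received most attention. In the random walk model, $\alpha=1/2$, successive parts of the path are independent (Amelino-Camelia 1999). The holographic model has $\alpha=2/3$ (K\'arolyh\'azy 1966; Ng \& van Dam 1994). For $\alpha=1$ the fluctuation does not grow with distance. Whenever $\alpha>1/2$, the parts of the path are anticorrelated: an excess gained in one place is mostly returned further on.

The astronomical tests treat the whole line of sight as one phase screen. A wave with wavenumber $k=E/\hbar c$ from a source at distance $L$ is assigned the phase error and Strehl ratio
\begin{equation}
\Delta\phi=k\,a_0\,l_P^{\alpha}L^{1-\alpha},\qquad S=\exp(-\Delta\phi^2).
\label{screen}
\end{equation}

The first tests were made by Lieu \& Hillman (2003) and Ragazzoni et al. (2003). Ng et al. (2003) pointed out that they had omitted the cancellation, and that including it greatly weakens the limits. Steinbring (2007) then turned to high-redshift quasars. From Hubble Space Telescope images of these, Tamburini et al. (2011) obtained $\alpha>0.677$--$0.684$, and $a_0\lesssim0.05$--$0.15$ for the holographic model. Perlman et al. (2011, 2015) disputed the distance measure and the identification of $\Delta\phi$ with a blurring angle, and reduced the optical limit to $0.53$. By requiring only $S\gtrsim2\%$ for TeV sources, Perlman et al. (2015) reached $\alpha\gtrsim0.72$. Kim et al. (2026) obtained $\alpha\gtrsim0.74$ from GRB~221009A for foam that varies in less than $4\times10^{-28}$~s, while Steinbring \& Ng (2026) argued that the same burst is consistent with holographic blurring. Little more can be gained from Eq.~(\ref{screen}). Even the 3.7~PeV photon from Cygnus~X-3 would give only $\alpha\gtrsim0.77$, or $a_0\lesssim3\times10^{-6}$ at $\alpha=2/3$.

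Equation~(\ref{screen}) ignores diffraction, as Coule (2003) noted. The closest work to ours is that of Chen et al. (2015), who described the random walk model by a static refractive index with Planck-sized cells and found that diffraction suppresses the signal. Lee et al. (2024) showed that this suppression is absent when the transverse correlations are long. Ng \& Perlman (2022) list the averaging over light paths as an unsolved problem for these tests.

In this paper we extend the refractive description to $\alpha>1/2$, where diffraction has a second and opposite effect. Light scattered by a corrugation soon leaves its original ray, so the later, anticorrelated fluctuations on that ray cannot restore it. The losses therefore add up even though the path lengths cancel. A step-by-step accumulation of the phase has been assumed before (e.g. Maziashvili 2016). Here the linear growth of the loss is derived from Eq.~(\ref{law}) itself, and it brings almost the whole interval $\alpha<1$ within reach of existing data.

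\section{Data analysis}

We first obtain the scattering rate. We then derive two limits, one for an arbitrary transverse spectrum and a stronger one for a single transverse correlation length. Throughout, $1/2\le\alpha<1$ unless stated otherwise. We use $H_0=72$~km/s/Mpc and $(\Omega_M,\Omega_\Lambda)=(0.3,0.7)$, and $L$ is the comoving distance. As in Perlman et al. (2015), a model is rejected if it transmits less than $2\%$ of the flux of a detected source.

We let the foam act on light through the metric $ds^2=-c^2dt^2+(1+\nu)^2d\bm r^2$. This is equivalent to a medium whose permittivity and permeability both equal $1+\nu$. The field $\nu(\bm r)$ has zero mean and is statistically homogeneous and, for now, static. Its spectrum is
\begin{equation}
\Phi(\bm q)=\int\langle\nu(\bm r)\nu(0)\rangle\,e^{-i\bm q\cdot\bm r}\,d^3r .
\end{equation}
As in the phase-screen tests, the incident wave is plane. We call its direction $\bm e$, and write $p$ for the wavenumber of a foam mode along $\bm e$ and $\bm q_\perp$ for its transverse wavevector.

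The path fluctuation is the integral of $\nu$ along $\bm e$, so that
\begin{equation}
\delta l^2=\int\frac{dp}{2\pi}\,F(p)\,\frac{4\sin^2(pl/2)}{p^2},\qquad
F(p)=\int\frac{d^2q_\perp}{(2\pi)^2}\,\Phi .
\label{var}
\end{equation}
The function $F$ is even. It is fixed by $\delta l$, because $\frac12d^2(\delta l^2)/dl^2$ is its Fourier transform. For Eq.~(\ref{law}) it is the spectrum of fractional Gaussian noise (Mandelbrot \& Van Ness 1968),
\begin{equation}
F(p)=c_\alpha a_0^2\,l_P^{2\alpha}|p|^{2\alpha-1},\qquad
c_\alpha=\Gamma(3-2\alpha)\sin\pi\alpha ,
\label{F}
\end{equation}
as one verifies with $\int_0^\infty(1-\cos t)\,t^{2\alpha-3}dt=\pi/(2c_\alpha)$. The constant $c_\alpha$ decreases with $\alpha$. It equals $1$, $0.782$, $0.258$ and $3.14\times10^{-3}$ at $\alpha=1/2$, $2/3$, $0.91$ and $0.999$. Changing Eq.~(\ref{law}) at $l\sim l_P$ alters $F$ by a fraction of order $(pl_P)^{3-2\alpha}/c_\alpha$, which is negligible below.

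The cancellation of Ng et al. (2003) is the statement $F(0)=0$, and Eq.~(\ref{F}) includes it exactly. It also makes the line of sight a preferred direction. An isotropic $\Phi$ would give $F(p)=(2\pi)^{-1}\int_{|p|}^\infty q\,\Phi\,dq$, which cannot increase with $|p|$. Every static index field that obeys Eq.~(\ref{law}) with $\alpha>1/2$ is therefore anisotropic.

In such a medium helicity is conserved. The Born amplitude for scattering from direction $\bm n$ to $\bm n'$ is $(k^2/4\pi)(1+\bm n\cdot\bm n')\int\nu\,e^{-i\bm q\cdot\bm r}d^3r$, with $\bm q=k(\bm n'-\bm n)$ (Jackson 1999, Sect.~10.2). The scattering probability per unit length and solid angle is thus
\begin{equation}
K(\bm n,\bm n')=\frac{k^4}{4\pi^2}\left(\frac{1+\bm n\cdot\bm n'}{2}\right)^2\Phi\big(k\bm n'-k\bm n\big),
\label{K}
\end{equation}
which is symmetric in $\bm n$ and $\bm n'$. For weak fluctuations and long paths, the mean intensity obeys the radiative transfer equation with this kernel (Ryzhik et al. 1996). In particular, the unscattered fraction from a source at redshift $z_s$ is $S=e^{-\tau}$, where
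\begin{equation}
\tau=\int_0^{z_s}\frac{\mu\big((1+z)k\big)\,c\,dz}{(1+z)H(z)},\qquad
\mu(k)=\int K(\bm e,\bm n)\,d\Omega .
\label{tau}
\end{equation}
Modes with $|p|>2k$ do not scatter. We may therefore take $\nu$ to be the index averaged over $10^{-24}$~m along the ray, which gives $\langle\nu^2\rangle<10^{-11}$ for $a_0\le1$.

Put $x=1-\bm n\cdot\bm e$. The mode that scatters $\bm e$ into $\bm n$ has longitudinal component $-p$, with
\begin{equation}
p=kx,\qquad q_\perp^2=k^2x(2-x),\qquad p^2+q_\perp^2=2kp .
\label{ewald}
\end{equation}
This is the origin of the improvement. The phase screen samples $F$ at $p\sim1/L$, where it almost vanishes, whereas a finite deflection samples it at $p=kx$.

For the first limit we keep only the transverse information that the TeV imaging test itself needs. At 1~TeV, a corrugation with $q_\perp>Q_2=5.07\times10^{18}\,\mathrm{m^{-1}}$ produces no propagating wave. One with $q_\perp<Q_1=8.85\times10^{15}\,\mathrm{m^{-1}}$ deflects the light by less than $0.1^\circ$ and leaves it in the image. We therefore suppose that the part of $\nu$ with $Q_1\le q_\perp\le Q_2$ obeys Eq.~(\ref{law}). Its power may be distributed over this band in any way, and differently for each $p$. Power outside the band only increases $\tau$.

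As in the effect of Gunn \& Peterson (1965), the redshift sweeps a photon through a whole volume of modes. Let $k'$ be its wavenumber along the way. The map $(k',\bm n)\mapsto\bm q=k'(\bm n-\bm e)$ has $d^3q=k'^2x\,dk'd\Omega$. Equation~(\ref{ewald}) gives $x=p/k'$ and $1-x/2=q_\perp^2/(2k'p)$. Substituting in Eq.~(\ref{K}), we obtain the sum rule
\begin{equation}
\int_k^{(1+z_s)k}\mu(k')\,\frac{dk'}{k'}
=\int_{\mathcal R}\frac{dp}{4p^3}\,\frac{d^2q_\perp}{(2\pi)^2}\;q_\perp^4\,\Phi(\bm q_\perp,-p),
\label{sum}
\end{equation}
where $\mathcal R$ is the region $k\le(p^2+q_\perp^2)/(2p)\le(1+z_s)k$. Since $H(z)\le H(z_s)$, the optical depth is at least $c/H(z_s)$ times this integral.

LHAASO recorded more than 140 photons above 3~TeV from GRB~221009A, with energies up to about 13~TeV, between 230 and 900~s after the trigger (Cao et al. 2023). The burst has $z_s=0.151$, so $c/H(z_s)=1.19\times10^{26}$~m. Above 3~TeV we have $Q_2\le k/3$. Every mode of the band with $2k\le p\le2.25k$ then satisfies $k\le(p^2+q_\perp^2)/(2p)\le1.150k$ and lies in $\mathcal R$. We keep only these modes, and use $q_\perp\ge Q_1$ and $F(p)\ge F(2k)$. The integral of $1/(4p^3)$ exceeds $6.5\times10^{-3}/k^2$, so
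\begin{equation}
\tau\ge6.5\times10^{-3}\,\frac{c}{H(z_s)}\,\frac{Q_1^4\,F(2k)}{k^2}.
\end{equation}
The right-hand side decreases with $k$. Evaluating it at 10~TeV gives, over the whole range 3--10~TeV,
\begin{equation}
\tau\ge1.8\times10^{28}\,c_\alpha a_0^2\,\big(1.64\times10^{-15}\big)^{2\alpha}.
\end{equation}
For $a_0=1$ this is $5.7$ at $\alpha=0.91$ and larger at smaller $\alpha$, while $S\ge2\%$ requires $\tau\le3.9$. Hence
\begin{equation}
\alpha>0.91 .
\label{lim1}
\end{equation}
Like the earlier TeV limit, this one is based on the Strehl ratio and does not count scattered light.

For the second limit we let each ray carry the process (\ref{F}), and give two rays at separation $\rho$ the correlation coefficient $\exp(-\rho^2/2\xi^2)$. This is the picture of Perlman et al. (2015), with the unspecified transverse scale made explicit:
\begin{equation}
\Phi=F(p)\;2\pi\xi^2\exp(-\xi^2q_\perp^2/2).
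\label{gauss}
\end{equation}
With $\kappa=k\xi$, Eqs.~(\ref{F})--(\ref{ewald}) give
\begin{align}
\mu(k)&=c_\alpha a_0^2\,k\,(kl_P)^{2\alpha}\int_0^2g(x)\,dx, \label{mu}\\
g(x)&=\kappa^2x^{2\alpha-1}(1-x/2)^2\exp\big[-\kappa^2x(1-x/2)\big]. \nonumber
\end{align}

Two limiting cases provide checks. For $\kappa\gg1$ the integral is asymptotic to $\Gamma(2\alpha)\kappa^{2-4\alpha}$. Without redshift, and with $l_d=k\xi^2$ the diffraction length, this means
\begin{equation}
\tau\simeq c_\alpha\Gamma(2\alpha)\,\Delta\phi^2\,(L/l_d)^{2\alpha-1}.
\label{gain}
\end{equation}
At $\alpha=1/2$ we recover Eq.~(\ref{screen}) exactly. For $\alpha>1/2$ the path acts as $L/l_d$ independent screens. For $\kappa\ll1$ and $\alpha=1/2$ we find $\tau=\frac23\kappa^2\Delta\phi^2$, which is the suppression of Chen et al. (2015). In all the cases used below, with $a_0\le1$, the length $\max(l_d,1/k)$ is less than $10^{-4}$ of both $1/\mu$ and $L$, so the transfer equation applies.

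We now bound Eq.~(\ref{mu}) for all $\kappa$. Let $m=\min(1,\kappa^{-2})$. Keeping only $x=mt$ with $0\le t\le1$, and using $t^{2\alpha-1}\ge t$, we get
\begin{equation}
\int_0^2g\,dx\ge\kappa^2m^{2\alpha}\int_0^1t\,(1-t/2)^2e^{-t}dt>\frac{\kappa^2m^{2\alpha}}{8},
\label{low}
\end{equation}
because the last integral equals $1/2-1/e$. With $y=x(1-x/2)\le1/2$ we also have
\begin{equation}
g(x)\le\kappa^2y^{2\alpha-1}e^{-\kappa^2y}\le\kappa^2m^{2\alpha-1}.
\label{up}
\end{equation}
The lower bound on $\mu/k$ that follows from Eq.~(\ref{low}) increases with $k$, as $k^{2\alpha+2}$ or $k^{2-2\alpha}$. We may thus evaluate it at the observed wavenumber in Eq.~(\ref{tau}), and obtain
\begin{equation}
\tau\ge\tau_-=a_0^2A\min\big(\kappa^2,\kappa^{2-4\alpha}\big),\quad
A=\frac{c_\alpha}{8}\,kL\,(kl_P)^{2\alpha}.
\label{taum}
\end{equation}

A gamma-ray detector is far from its diffraction limit, so scattered photons might still be counted as part of the source. Arrival times limit this contribution. Let $s$ be the comoving length travelled, and let $f(\bm n,s)$ be the probability per unit solid angle that a photon has been scattered at least once and now moves along $\bm n$. With $K$ taken per comoving length, its symmetry gives
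\begin{equation}
\frac{\partial f}{\partial s}=\int K(\bm n,\bm n')\big[f(\bm n')-f(\bm n)\big]d\Omega'+K(\bm e,\bm n)\,e^{-\tau(s)} .
\end{equation}
The integral is not positive where $f$ is largest. Equations~(\ref{low}) and (\ref{up}) give $K(\bm e,\bm n)\le(4/\pi m_*)\,d\tau/ds$, where $m_*$ is the value of $m$ at the largest wavenumber $k_*$ on the path. Integrating from $f=0$ gives $f\le4/(\pi m_*)$, to all orders of scattering. The cone $x\le x_0$ has solid angle $2\pi x_0$, so a photon moves inside it with probability
\begin{equation}
P(s)\le e^{-\tau_-s/L}+8x_0/m_* .
\end{equation}

The observed delay of a photon is $c^{-1}\int x\,ds$. Let $T$ be the fraction of photons that arrive with a delay below $\Delta t$, and choose $x_0=4c\Delta t/L$. Such a photon travels at most $L/4$ outside the cone. It therefore travels at least $L/4$ inside the cone while $L/2\le s\le L$. It follows that $TL/4\le\int_{L/2}^LP\,ds$, and so
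\begin{equation}
T\le\frac{4}{\tau_-}\,e^{-\tau_-/2}+\frac{64\,c\Delta t}{L}\max\big(1,k_*^2\xi^2\big).
\label{T}
\end{equation}
All our sources have $L>6400\,c\Delta t$. Then $T<2\%$, and the model is rejected, whenever
\begin{equation}
\tau_-\ge8\quad\mathrm{and}\quad
\xi\le\xi_{\max}=\frac1{k_*}\left(\frac{L}{6400\,c\Delta t}\right)^{1/2}.
\label{crit}
\end{equation}
We evaluate $\tau_-$ at the lower edge of each observed band, and $k_*$ at the upper edge multiplied by $1+z_s$. The rejection then applies to the whole band.

\begin{table*}
\caption{Adopted data and values of Eqs.~(\ref{taum}) and (\ref{crit}) for $a_0=1$. Each source excludes $\xi_{\min}\le\xi\le\xi_{\max}$, where $\xi_{\min}=(8/A)^{1/2}/k$.}
\label{tab}
\centering
\begin{tabular}{llccc}
\hline\hline
 & & Cygnus X-3 & GRB 221009A & GRB 080319B\\
\hline
 & Band & 1--4 PeV & 3--13 TeV & 0.3--1 MeV\\
 & $L$ (m) & $2.78\times10^{20}$ & $1.87\times10^{25}$ & $9.44\times10^{25}$\\
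 & $\Delta t$ & 1 yr & 900 s & 100 s\\
 & $k$ (m$^{-1}$) & $5.07\times10^{21}$ & $1.52\times10^{19}$ & $1.52\times10^{12}$\\
 & $k_*$ (m$^{-1}$) & $2.03\times10^{22}$ & $7.58\times10^{19}$ & $9.82\times10^{12}$\\
 & $\xi_{\max}$ (m) & $1.0\times10^{-22}$ & $1.3\times10^{-15}$ & $7\times10^{-8}$\\
\hline
$\alpha=0.999$ & $A$ & $3.9\times10^{12}$ & $7.2\times10^{9}$ & --\\
 & $\xi_{\min}$ (m) & $2.9\times10^{-28}$ & $2.2\times10^{-24}$ & --\\
 & $\tau_-$ at $\xi_{\max}$ & $1.0\times10^{12}$ & $19$ & --\\
\hline
$\alpha=2/3$ & $A$ & $4.9\times10^{23}$ & $4.3\times10^{22}$ & $1.0\times10^{7}$\\
 & $\xi_{\min}$ (m) & $8.0\times10^{-34}$ & $9.0\times10^{-31}$ & $5.9\times10^{-16}$\\
 & $\tau_-$ at $\xi_{\max}$ & $1.3\times10^{23}$ & $5.9\times10^{19}$ & $4.5\times10^{3}$\\
\hline
\end{tabular}
\end{table*}

Table~\ref{tab} adds two sources to GRB~221009A. Cygnus~X-3 lies at about 9~kpc and is detected at $6.4\sigma$ above 1~PeV, with five photons within $10'$ of its position (LHAASO Collaboration 2025). Its flux above 0.1~PeV follows the GeV high states on a scale of months, at $8.6\sigma$, and all eleven photons above 0.4~PeV arrived during those states. We allow a delay of one year. GRB~080319B, at $z_s=0.937$, lasted about 57~s, had a spectral peak near 0.7~MeV, and coincided with an optical flash (Racusin et al. 2008). We allow 100~s.

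Each delay is measured against light that was not itself scattered. The GeV photons of Cygnus~X-3 and the trigger photons of GRB~221009A have $\kappa\ll1$ for $\xi\le\xi_{\max}$, so scattering would have spread them over the sky. We use GRB~080319B only for the holographic model with $a_0\le1$, for which Eq.~(\ref{mu}) gives $\tau\ll1$ in the optical.

As a function of $\xi$, $\tau_-$ rises up to $\kappa=1$ and does not rise afterwards. It is therefore enough to check $\tau_-\ge8$ at the two ends of an interval, as is done in the table. Moreover, $\tau_-$ increases when $\alpha$ decreases. The intervals of the different sources overlap, so for $a_0=1$
\begin{equation}
\alpha>0.999\quad\mathrm{for}\quad3\times10^{-28}\,\mathrm{m}\le\xi\le10^{-15}\,\mathrm{m}.
\label{lim2}
\end{equation}
This range contains the scales $1/Q_2$ to $1/Q_1$ of the TeV imaging test. The holographic model is excluded for
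\begin{equation}
50\,l_P\le\xi\le7\times10^{-8}\,\mathrm{m}.
\label{lim3}
\end{equation}
Solving $\tau_-<8$ for its amplitude gives $a_0<10^{-8}$ throughout $10^{-25}\,\mathrm{m}\le\xi\le10^{-15}\,\mathrm{m}$, and $a_0<8\times10^{-12}$ at $\xi=10^{-22}$~m. The random walk model with $\xi=l_P$, which Chen et al. (2015) judged unobservable, has $\tau_-\simeq97a_0^2$ towards Cygnus~X-3 and is also excluded.

At $\alpha=1$ the coefficient $c_\alpha$ vanishes and a further length is needed. Let $\nu$ be the derivative along $\bm e$ of a stationary displacement with variance $a_0^2l_P^2/2$ and a Gaussian longitudinal correlation of length $l_c$, where $a_0l_P\ll l_c\ll1/k$. Then $\delta l=a_0l_P$ for $l\gg l_c$, and $F=(\pi/2)^{1/2}a_0^2l_P^2l_c\,p^2$ for $|p|\le2k$. Since $\int_0^2y^2dx=4/15$, Eqs.~(\ref{K}) and (\ref{gauss}) give $\tau\ge0.2\,a_0^2\kappa^2k^4l_P^2l_cL$ for $\kappa\le1$. For Cygnus~X-3 and $\xi=10^{-22}$~m this is $40\,a_0^2l_c/l_P$ at 1~PeV. At this transverse scale, even this non-cumulative model fails the Strehl test for $a_0=1$.

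Finally, the foam of Eq.~(\ref{gauss}) need not be static. Multiply its covariance by a correlation function of the retarded time $t-\bm e\cdot\bm r/c$, which preserves Eq.~(\ref{law}) along light rays. Let this factor have an even, normalized spectrum $v(w)$ in the angular frequency $cw$, confined to $|w|<k$. The scattered wavenumber is now $k'=k+w$, the argument of $F$ becomes $k'x$, and the factor $k^4$ in Eq.~(\ref{K}) becomes $kk'^3$. The extinction coefficient is therefore
\begin{equation}
\mu_v(k)=k\int v(w)\,\frac{\mu(k+w)}{k+w}\,dw .
\end{equation}
At least half of the weight has $w\ge0$, and our lower bound on $\mu/k$ is increasing. Thus $\tau\ge\tau_-/2$, and $\tau_-\ge8$ still implies $S<2\%$. Under the Strehl criterion, the Cygnus~X-3 limits hold for variation times as short as about $10^{-30}$~s.

\section{Conclusions}

The anticorrelation that keeps $\delta l$ small for $\alpha>1/2$ does not keep the foam transparent. A foam that corrugates a wavefront finely enough to remove light from an image also makes that light diffract, and the losses then grow in proportion to the distance.

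This raises the limit from $\alpha\gtrsim0.72$--$0.74$ to $\alpha>0.91$ for any static transverse spectrum in the band of the TeV imaging test. For a Gaussian transverse correlation it gives $\alpha>0.999$ over twelve decades of $\xi$, and it excludes the holographic model over almost 26 decades. At the most sensitive scale, the limit on the holographic amplitude is nearly ten orders of magnitude below that of Tamburini et al. (2011), and five below what a phase screen would give with the same PeV data. Within the range (\ref{lim3}), holographic foam of this kind cannot produce the blurring proposed by Steinbring \& Ng (2026), because the scattered photons would arrive too late.

These results assume that the foam acts locally on the wave as a refractive index. They also use Eq.~(\ref{law}) down to the photon wavelength, which is always more than $10^{12}l_P$, whereas the phase screen uses it only at $l=L$. They do not apply to fluctuations that merely displace the end points of the path, or to those with macroscopic transverse coherence (Lee et al. 2024). We have not treated foam that varies faster than the photon oscillates, so the limit of Kim et al. (2026) remains complementary there. For $\alpha=1/2$ there is no cancellation to remove, and Eq.~(\ref{gain}) gives no gain over the phase screen.

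\subsection{The effect of foam scattering on optical photons}

Tamburini et al. (2011) estimated that QG could spoil at most one in $5\times10^7$ single-photon qubits sent at $1\,\mu$m from the farthest quasar in their sample. The gamma-ray data give a much smaller figure for the static foam (\ref{gauss}) with $\xi\le10^{-15}$~m.

A photon received at $1\,\mu$m from $z=6.3$ has wavenumber at most $k_o=4.6\times10^7\,\mathrm{m^{-1}}$ along a proper path $L_o<1.3\times10^{26}$~m. Using $\int g\,dx\le2\kappa^2/3$ in Eq.~(\ref{mu}) and dividing by Eq.~(\ref{taum}), we find for its optical depth
\begin{equation}
\tau_o\le\frac{16}{3}\,\tau_-\,\frac{L_o}{L}\left(\frac{k_o}{k}\right)^{2\alpha+3}\max(1,\kappa)^{4\alpha},
\end{equation}
where $\tau_-<8$, $L$, $k$ and $\kappa\le1.52\times10^4$ refer to GRB~221009A. Since $k_o\max(1,\kappa)^2/k<1$, the bound is weakest at $\alpha=1/2$, where it gives $\tau_o<10^{-35}$. Any such foam that transmits the observed gamma rays scatters fewer than one in $10^{35}$ of these photons.

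\end{document}
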